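# Relations and automorphisms of the McKay quivers of G(r,p,n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchweitz, Faber, Ingalls and Lewis determined the McKay quivers of the reflection groups $G(r,p,n)$. We strengthen their theorem to a presentation of the basic algebra of the skew group ring, giving in closed form a minimal set of relations for every $r,p,n$. We also determine the automorphism group of each of these quivers. Both problems were posed in their paper. The presentation extends to arbitrary wreath products.

## 1. Known results and what is new

Let $\Bbbk$ be algebraically closed and let $G\subset GL(V)$ be a finite group of order invertible in $\Bbbk$. The McKay quiver $\Gamma(G)$ has the irreducible representations $V_\lambda$ as vertices, and $[V\otimes V_\lambda:V_\mu]$ arrows $\lambda\to\mu$. Choose a primitive idempotent $e_\lambda\in\Bbbk G$ for each $\lambda$, and put
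$$e=\sum e_\lambda,\qquad \Lambda(G,V)=e\,(\operatorname{Sym}V*G)\,e .$$
This basic algebra is isomorphic to the Lusztig algebra of [BFIL]. It is the path algebra of $\Gamma(G)$ modulo quadratic relations.

To my knowledge, the best previous results are the following.

* **Quivers.** The main theorem of [BFIL] describes the vertices and arrows of $\Gamma(G(r,p,n))$ by moving boxes in Young diagrams. For wreath products of algebras, multiplicity formulas of this kind go back to Chuang and Tan [CT].
* **Relations.** Bocklandt, Schedler and Wemyss [BSW] obtain the relations for any $G$ from a superpotential, whose coefficients must be computed from intertwiners group by group. In [BFIL] the relations are computed for abelian groups, the dihedral group of order 8, $S_3$, and (by computer) $S_4$. That paper ends by asking for the pattern for $S_n$ and other reflection groups.
* **Automorphisms.** It is shown in [BFIL, §5] that the linear characters act faithfully on $\Gamma(G)$. The full automorphism group of $\Gamma(G(r,p,n))$ is left there as an open question.

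Theorem 1 gives the quiver together with a minimal set of relations for all $G(r,p,n)$, including $S_n$. Theorem 2 answers the question on automorphisms completely. Theorem 3 gives a presentation for every wreath product. The underlying quivers are not claimed as new, and the 34 exceptional reflection groups are not treated.

## 2. Results

Throughout, $n\ge2$, $p\mid r$, $d=r/p$, and $r\cdot n!$ is invertible in $\Bbbk$. (For $n=1$ the quiver is an oriented cycle without relations.) Paths are composed from right to left.

### Notation

A *multipartition* with colour set $I$ is a family of Young diagrams indexed by $I$. Let $\mathcal P_m$ be the set of those with $m$ boxes. A box $a$ has a colour $\operatorname{col}a\in I$ and a content $c(a)=\text{column}-\text{row}$.

For $\kappa\in\mathcal P_{n-2}$, a *$\kappa$-pair* is an ordered pair $ab$ of boxes with $\kappa+a\in\mathcal P_{n-1}$ and $\kappa+a+b\in\mathcal P_n$. Put
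$$\rho(ab)=\frac1{c(b)-c(a)}\ \text{ if }\operatorname{col}a=\operatorname{col}b,\qquad \rho(ab)=0\ \text{ otherwise}.$$
In the first case $0<|c(b)-c(a)|<n$. Hence $\rho=1$ exactly for horizontal dominoes, and $\rho=-1$ exactly for vertical dominoes. If $ab$ is not a domino, then $ba$ is also a $\kappa$-pair.

Take $I=\mathbb Z/r$. Let $Q$ be the quiver with vertex set $\mathcal P_n$ and an arrow
$$x^\nu_{b'b}:\nu+b\longrightarrow\nu+b'$$
for each $\nu\in\mathcal P_{n-1}$ and all addable boxes $b,b'$ of $\nu$ with $\operatorname{col}b'=\operatorname{col}b+1$. Set $x^\nu_{b'b}=0$ if the colour condition fails. For $\kappa$-pairs $ab$ and $a'b'$ define
$$
Y^\kappa(a'b'\,|\,ab)=
\begin{cases}
(1+\rho(aa'))\;x^{\kappa+a'}_{b'a}\,x^{\kappa+a}_{a'b}, & a'\ne a,\\[1mm]
\sum_m\rho(am)\;x^{\kappa+a}_{b'm}\,x^{\kappa+a}_{mb}, & a'=a,
\end{cases}\tag{1}
$$
where $m$ runs over the addable boxes of $\kappa+a$.

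Consider a triple $\kappa\in\mathcal P_{n-2}$, $\lambda,\mu\in\mathcal P_n$ with $\lambda=\kappa\cup\{a,b\}$ and $\mu=\kappa\cup\{a',b'\}$, where the boxes can be named so that
$$\operatorname{col}a'=\operatorname{col}a+1,\qquad \operatorname{col}b'=\operatorname{col}b+1.$$
To this triple we attach the following *basic relations* from $\lambda$ to $\mu$.

If $\operatorname{col}a\neq\operatorname{col}b$, there is one:
$$R_0=Y^\kappa(b'a'\,|\,ab)-Y^\kappa(a'b'\,|\,ba).$$

If $\operatorname{col}a=\operatorname{col}b$, let $o$ run over those of $ab,ba$ that are $\kappa$-pairs, with signs $\varepsilon(ab)=1$ and $\varepsilon(ba)=-1$. Let $o'$ run likewise over $a'b',b'a'$. Put
$$R_+=\sum_{o,o'}\varepsilon(o')\,Y^\kappa(o'|o),\qquad
R_-=\sum_{o,o'}\varepsilon(o)\,(1+\rho(o'))(1-\rho(o))\,Y^\kappa(o'|o).$$
We include $R_+$ unless $\lambda/\kappa$ is a vertical domino or $\mu/\kappa$ is a horizontal domino. We include $R_-$ unless $\lambda/\kappa$ is a horizontal domino or $\mu/\kappa$ is a vertical domino.

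Up to sign, these relations do not depend on the naming of the boxes.

For $r\ge2$, let $\sigma$ raise all colours by one, and put $\tau=\sigma^d$. The group $\langle\tau\rangle$ has order $p$ and acts freely on the arrows of $Q$. Write $[\lambda]$ for the orbit of $\lambda$ and $u(\lambda)$ for the order of its stabiliser.

Define a quiver $Q_p$ with vertices $([\lambda],t)$, $0\le t<u(\lambda)$. Choose one arrow $\alpha:\lambda\to\mu$ from each orbit of arrows of $Q$, and give $Q_p$ the arrows
$$\alpha_{t't}:([\lambda],t)\to([\mu],t')\qquad\text{for all }t,t'.$$
Fix a primitive $p$-th root of unity $\omega$. Send each arrow of $Q$ to a matrix of arrows of $Q_p$ by
$$F(\tau^k\alpha)=\big(\omega^{k(t'-t)}\alpha_{t't}\big)_{t',t},\tag{2}$$
and extend $F$ to paths by matrix multiplication. Call a basic relation *antipodal* if $p$ is even and $\tau^{p/2}$ fixes each of $\kappa,\lambda,\mu$.

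### The theorems

**Theorem 1.** The following are presentations of graded algebras. In each, the resulting quadratic relations are linearly independent, so they form a minimal set.

**(a)** $\Lambda(G(r,1,n),\Bbbk^n)$ is $\Bbbk Q$ modulo the basic relations.

**(b)** Let $r=1$, let $V_{\rm stn}$ be the $(n-1)$-dimensional reflection representation of $S_n$, and let $f^\nu$ be the number of standard tableaux of shape $\nu$. Choose a removable box $b_\lambda$ of each $\lambda\in\mathcal P_n$. Then $\Lambda(S_n,V_{\rm stn})$ is obtained from (a) as follows.

* At each $\lambda$, eliminate the loop indexed by $b_\lambda$ using
$$\sum_{a\text{ removable}}f^{\lambda-a}\,x^{\lambda-a}_{aa}=0.\tag{3}$$
* For each arrow $\lambda\to\mu$ with $\lambda\neq\mu$, discard any one basic relation from $\lambda$ to $\mu$.
* For each $\lambda$ and each removable box $b\ne b_\lambda$, discard $R_-$ for the triple $(\lambda-b_\lambda-b,\lambda,\lambda)$.

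**(c)** For $r\ge2$, $\Lambda(G(r,p,n),\Bbbk^n)$ is $\Bbbk Q_p$ modulo the entries $F(R)_{t't}$. Here $R$ runs over representatives of the $\langle\tau\rangle$-orbits of basic relations, taken up to sign. For antipodal $R$, only the entries with $t'-t$ odd are taken.

Forgetting the relations recovers the main theorem of [BFIL]. In particular, for $r\ge 2$ the number of arrows $([\lambda],t)\to([\mu],t')$ is
$$\#\{\mu'\in[\mu]:\lambda\to\mu'\text{ in }Q\}\big/u(\lambda).\tag{4}$$

**Example.** For $S_3$, name the arrows $A:(3)\to(2,1)$ and $C:(2,1)\to(1^3)$, and let $B,D$ be their reverses. Let $E$ be the loop at $(2,1)$ with $\nu=(2)$. By (3), the other loop there is $-E$. Part (b) leaves $CA=0$, $BD=0$, and
$$R_+=(AB-\tfrac12E^2-\tfrac32E^2)-(-\tfrac12E^2-DC+\tfrac12E^2)=AB+DC-2E^2 .$$
These are the relations found in [BFIL].

Let $\operatorname{Aut}\Gamma$ be the group of permutations of the vertices that preserve all arrow multiplicities. If permutations of parallel arrows are also counted, one takes the semidirect product with the symmetric groups on the sets of parallel arrows. Write $\mathbb Z_k$ for the cyclic group of order $k$. In the next theorem, wreath products refer to the regular action of the top group.

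**Theorem 2.** Let $\Gamma=\Gamma(G(r,p,n))$.

**(a)** If $n\ge3$, then
$$\operatorname{Aut}\Gamma\cong\Big(\prod_{[\lambda]}S_{u(\lambda)}\Big)\rtimes(\mathbb Z_2\wr\mathbb Z_d),$$
with exactly two exceptions. The group is $S_4\times\mathbb Z_2$ for $G(3,3,3)$, and $S_3\wr\mathbb Z_2$ for $G(2,2,4)$.

**(b)** If $n=2$, then
$$\operatorname{Aut}\Gamma\cong\mathbb Z_2\wr(\mathbb Z_d\times\mathbb Z_{\gcd(p,2)}),$$
with exactly three exceptions. The group is $S_4$ for $G(2,1,2)$ and $G(4,4,2)$, and $S_4\wr\mathbb Z_2$ for $G(4,2,2)$.

In (a), $S_{u(\lambda)}$ permutes the vertices $([\lambda],t)$, with $u\equiv1$ if $p=1$. The group $\mathbb Z_d$ is generated by $\sigma$. The $j$-th copy of $\mathbb Z_2$ transposes all diagrams of colour congruent to $j$ modulo $d$.

Thus transposition is the only nontrivial automorphism of $\Gamma(S_n)$. For $n\ge3$, the quiver $\Gamma(G(r,1,n))$ has $2^rr$ automorphisms, of which the linear characters give $2r$.

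For the last theorem, let $\Delta$ be any finite quiver with vertex set $I$. Let $B=\Bbbk\Delta/(J)$, where $J$ is a set of homogeneous linear combinations of parallel paths of length at least 2. Put $B\wr S_n=B^{\otimes n}\rtimes S_n$.

Let $\Delta^{[n]}$ have vertex set $\mathcal P_n$, with colour set $I$. It has an arrow $\alpha^\nu_{b'b}:\nu+b\to\nu+b'$ for each $\nu\in\mathcal P_{n-1}$, all addable boxes $b,b'$ of $\nu$, and each arrow $\alpha:\operatorname{col}b\to\operatorname{col}b'$ of $\Delta$. Define the following square matrices, with all unspecified entries zero.

* For $\nu\in\mathcal P_{n-1}$, the matrix $X^\nu_\alpha=(\alpha^\nu_{b'b})$ is indexed by the addable boxes of $\nu$.
* For $\kappa\in\mathcal P_{n-2}$, the matrices $\mathsf X_\alpha$ and $\mathsf S$ are indexed by the $\kappa$-pairs, with
$$(\mathsf X_\alpha)_{ab',ab}=\alpha^{\kappa+a}_{b'b},\qquad \mathsf S_{ab,ab}=\rho(ab),\qquad \mathsf S_{ba,ab}=1+\rho(ab).$$

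**Theorem 3.** The basic algebra of $B\wr S_n$ is $\Bbbk\Delta^{[n]}$ modulo the entries of
$$f(X^\nu)\quad(f\in J,\ \nu\in\mathcal P_{n-1})$$
and of
$$\mathsf X_\alpha\mathsf S\mathsf X_\beta\mathsf S-\mathsf S\mathsf X_\beta\mathsf S\mathsf X_\alpha\quad(\alpha,\beta\text{ arrows of }\Delta,\ \kappa\in\mathcal P_{n-2}).$$
If $G_0\subset GL(U)$ is any finite group of invertible order and $B=\Lambda(G_0,U)$, this is a presentation of $\Lambda(G_0\wr S_n,U^{\oplus n})$ on its McKay quiver.

## 3. Proof of Theorem 3

### Two standard facts

**Seminormal form** (see [AK], [AH]). The algebra $\mathcal R_m=(\Bbbk^I)^{\otimes m}\rtimes S_m$ is split semisimple for $m\le n$. Its simple modules are $V_\lambda$, $\lambda\in\mathcal P_m$. The module $V_\lambda$ has a basis $v_T$ indexed by the orderings $T=(a_1,\dots,a_m)$ of the boxes of $\lambda$ whose initial segments are multipartitions.

The idempotent $1_i$ in the $k$-th tensor factor fixes $v_T$ if $\operatorname{col}a_k=i$, and kills it otherwise. The transposition $s_k=(k,k+1)$ acts by
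$$s_kv_T=\rho(a_ka_{k+1})\,v_T+(1+\rho(a_ka_{k+1}))\,v_{s_kT},\tag{5}$$
where $v_{s_kT}=0$ if $s_kT$ is not an admissible ordering. For one colour this is Young's seminormal form. The general case is obtained by induction from Young subgroups. Grouping the $v_T$ by their last box gives $\operatorname{Res}V_\lambda=\bigoplus_bV_{\lambda-b}$.

**Reading off a presentation.** Let $A$ be a graded algebra generated in degrees 0 and 1, with $A_0$ split semisimple. Every $A$-module is $M=\bigoplus V_\lambda\otimes M_\lambda$ as an $A_0$-module. The functor $M\mapsto eM=\bigoplus M_\lambda$ is an equivalence onto $eAe$-modules.

Suppose that the extensions of the $A_0$-action to $A$ correspond naturally to the representations of a given quiver with relations on the spaces $M_\lambda$. Then $eAe$ is the algebra of that quiver with relations, because an algebra is the endomorphism ring of its forgetful functor. Our correspondences will commute with rescaling the degree-one generators by $\Bbbk^*$, so the resulting isomorphisms are graded.

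For $A=\operatorname{Sym}V*G$ we have
$$\dim e_\mu A_ke_\lambda=[\operatorname{Sym}^kV\otimes V_\lambda:V_\mu].$$
So if all relations have degree at least 2, the quiver is the McKay quiver. There are then $[V\otimes V\otimes V_\lambda:V_\mu]$ paths of length two from $\lambda$ to $\mu$, and therefore
$$\dim\{\text{quadratic relations from }\lambda\text{ to }\mu\}=[\textstyle\bigwedge^2V\otimes V_\lambda:V_\mu].\tag{6}$$

### The proof

Put $s=s_{n-1}$. A $B\wr S_n$-module is the same as an $\mathcal R_n$-module $M$ with operators $x_\alpha$, one for each arrow $\alpha:i\to j$ of $\Delta$, such that:

1. $x_\alpha$ commutes with $\mathcal R_{n-1}$, and $x_\alpha=1_jx_\alpha1_i$ with the idempotents taken in the last factor;
2. the $x_\alpha$ satisfy the relations $J$;
3. $x_\alpha$ commutes with $sx_\beta s$ for all $\alpha,\beta$.

Indeed, the action of the last tensor factor has these properties. Conversely, 1 and 2 give an action $B^{(n)}$ of $B$ commuting with $\mathcal R_{n-1}$. Conjugating by a permutation $w$ with $w(n)=k$ gives an action $B^{(k)}$ that does not depend on the choice of $w$. By 1 and 3, $B^{(n)}$ and $B^{(n-1)}$ commute. By double transitivity of $S_n$, the $B^{(k)}$ commute pairwise. Since $S_n$ permutes them, we obtain a $B\wr S_n$-module.

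Write $M=\bigoplus V_\lambda\otimes M_\lambda$. As an $\mathcal R_{n-1}$-module,
$$M=\bigoplus_\nu V_\nu\otimes\Big(\bigoplus_bM_{\nu+b}\Big).$$
By Schur's lemma, condition 1 says exactly that $x_\alpha=\bigoplus_\nu1\otimes X^\nu_\alpha$ for a unique representation of $\Delta^{[n]}$ on the spaces $M_\lambda$. Condition 2 becomes $f(X^\nu)=0$.

Restricting once more gives
$$M=\bigoplus_\kappa V_\kappa\otimes\Big(\bigoplus_{\kappa\text{-pairs }ab}M_{\kappa+a+b}\Big).$$
On the $\kappa$-summand, $x_\alpha$ acts as $1\otimes\mathsf X_\alpha$. By (5), $s$ acts as $1\otimes\mathsf S$. So condition 3 is the second family of relations.

For the final assertion, note that
$$\operatorname{Sym}(U^{\oplus n})*(G_0\wr S_n)=(\operatorname{Sym}U*G_0)\wr S_n.$$
If $e_0$ is the idempotent defining $B=\Lambda(G_0,U)$, then $e_0^{\otimes n}$ is a full $S_n$-invariant idempotent of degree zero. Its corner algebra is $B\wr S_n$. ∎

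## 4. Proof of Theorem 1

### Part (a)

The algebra $\Bbbk[x]*\mathbb Z_r$ is the path algebra of the cyclic quiver $i\to i+1$ on $\mathbb Z/r$. Apply Theorem 3 to it, so that $\Delta^{[n]}=Q$, and put $\mathsf X=\sum_\alpha\mathsf X_\alpha$.

Column $ab$ of the relation indexed by $\alpha,\beta$ is zero unless $\alpha$ starts at $\operatorname{col}b$ and $\beta$ starts at $\operatorname{col}a$. The relations are therefore equivalent to their sum,
$$Y\mathsf S-\mathsf SY=0,\qquad Y=\mathsf X\mathsf S\mathsf X .$$
Multiplying out shows that the entries of $Y$ are given by (1).

The matrix $\mathsf S$ is block diagonal, with one block for each $\lambda\supset\kappa$. Consider the block of $Y\mathsf S-\mathsf SY$ from $\lambda$ to $\mu$. The matrix $Y$ takes pairs with colours $(i,j)$ to pairs with colours $(j+1,i+1)$. So the block is zero unless the boxes can be named as in Section 2. If $\operatorname{col}a\ne\operatorname{col}b$, its nonzero entries are $\pm R_0$.

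Suppose $\operatorname{col}a=\operatorname{col}b$. Define column vectors $v_\pm$ and row vectors $\ell_\pm$ on the $\lambda$-block by
$$v_+(o)=1,\quad \ell_+(o)=1+\rho(o),\quad v_-(o)=\varepsilon(o)(1-\rho(o)),\quad \ell_-(o)=\varepsilon(o).$$
Define $v'_\pm,\ell'_\pm$ likewise on the $\mu$-block. Comparing entries gives $1\pm\mathsf S=v_\pm\ell_\pm$, for dominoes as well. Also $R_+=\ell'_-Yv_+$ and $R_-=\ell'_+Yv_-$. Hence, on this block,
$$2(Y\mathsf S-\mathsf SY)=(1-\mathsf S)Y(1+\mathsf S)-(1+\mathsf S)Y(1-\mathsf S)=R_+\,v'_-\ell_+-R_-\,v'_+\ell_- .\tag{7}$$
Since $\mathsf S^2=1$, left multiplication by $(1\mp\mathsf S)/2$ separates the two terms.

The scalar matrix $v'_-\ell_+$ is zero when $R_+$ is excluded, and otherwise all its entries are nonzero. The entries of $v'_+\ell_-$ are $\pm1$, and the expression $R_-$ is identically zero when it is excluded. So the basic relations generate the ideal.

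For linear independence we compare their number with (6). The representation $\bigwedge^2\Bbbk^n$ is induced from the character $1\boxtimes\det$ of $G(r,1,n-2)\times G(r,1,2)$. By Frobenius reciprocity,
$$[\textstyle\bigwedge^2\Bbbk^n\otimes V_\lambda:V_\mu]=\displaystyle\sum_\kappa\dim\operatorname{Hom}_{G(r,1,2)}(\det\otimes V_{\lambda/\kappa},V_{\mu/\kappa}).$$
Here $V_{\lambda/\kappa}$ has as basis the $\kappa$-pairs filling $\lambda/\kappa$, with the action (5).

If the two colours differ, $V_{\lambda/\kappa}$ is irreducible and is determined by those colours. If they agree, it is a sum of linear characters on which $s$ acts by $+1$ and $-1$, each once. The sign $+1$ is absent for a vertical domino, and $-1$ is absent for a horizontal domino. Tensoring with $\det$ raises the colours by one and reverses the sign of $s$.

The $\kappa$-summand therefore equals the number of basic relations attached to $(\kappa,\lambda,\mu)$. This proves (a).

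### Part (b)

We have $\operatorname{Sym}V_{\rm stn}=\Bbbk[x_1,\dots,x_n]/(z)$, where $z=\sum x_i$.

Take any representation of $Q$, not necessarily satisfying relations. As in Section 3, it gives an $S_n$-module $M$ with operators $x_1,\dots,x_n$ permuted by $S_n$. The operator $z$ commutes with $S_n$, so it acts on $V_\lambda\otimes M_\lambda$ as $1\otimes z_\lambda$. Take the partial trace over $V_\lambda$. Each $x_i$ is conjugate to $x_n$, so
$$f^\lambda z_\lambda=n\sum_af^{\lambda-a}x^{\lambda-a}_{aa}.$$
All the numbers $f^\lambda,f^{\lambda-a}$ divide $n!$. Thus $z=0$ is equivalent to (3), and $\Lambda(S_n,V_{\rm stn})$ is presented by (3) and the basic relations.

Now assume only (3). Then $\sum_{i<n}[x_n,x_i]=0$. Take the block of this identity from $V_\nu\otimes M_{\nu+b}$ to $V_\nu\otimes M_{\nu+b'}$, and take the partial trace over $V_\nu$. All $n-1$ summands are $S_{n-1}$-conjugate to $[x_n,x_{n-1}]$, which acts by $Y\mathsf S-\mathsf SY$. Hence, in $\Bbbk Q$ modulo (3),
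$$\sum_{a\text{ removable from }\nu}f^{\nu-a}\,(Y\mathsf S-\mathsf SY)^{\kappa=\nu-a}_{ab',\,ab}=0.\tag{8}$$
By (7), the left side is a linear combination of the basic relations of the triples $(\nu-a,\nu+b,\nu+b')$, and every one of them has a nonzero coefficient.

If $b\neq b'$, these are all the basic relations from $\nu+b$ to $\nu+b'$. So any one of them is redundant.

If $b=b'$, put $\lambda=\nu+b$. A triple $(\kappa,\lambda,\lambda)$ with $\lambda/\kappa$ a domino has no basic relations. So only boxes $a$ that are removable from $\lambda$ contribute. For $b\ne b_\lambda$, equation (8) expresses the discarded $R_-$ for $\kappa=\lambda-b_\lambda-b$ in terms of retained relations.

Finally, $\bigwedge^2\Bbbk^n\cong\bigwedge^2V_{\rm stn}\oplus V_{\rm stn}$. By (a), the number of basic relations from $\lambda$ to $\mu$ is therefore
$$[\textstyle\bigwedge^2V_{\rm stn}\otimes V_\lambda:V_\mu]+[V_{\rm stn}\otimes V_\lambda:V_\mu].$$
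The second term counts the arrows remaining after elimination. In particular, there is a relation to discard wherever (b) requires one. We have discarded exactly one relation for each remaining arrow, so the retained relations are independent by (6).

### Part (c)

Let $G=G(r,1,n)$ and $H=G(r,p,n)$. Let $\delta(g)$ be the product of the nonzero entries of $g$, so that $H=\ker\delta^d$.

Induction identifies $\operatorname{Sym}V*H$-modules with $G/H$-graded $\operatorname{Sym}V*G$-modules. The inverse takes the identity component. Such a grading on $M$ is the eigenspace decomposition of an operator $\hat\tau$ that commutes with $\operatorname{Sym}V$ and satisfies
$$\hat\tau^p=1,\qquad g\hat\tau=\delta(g)^d\,\hat\tau g\quad(g\in G).$$

Formula (5) is invariant under shifting colours. Consequently the map $V_\lambda\to V_{\tau\lambda}$, $v_T\mapsto v_{\tau T}$, obeys the same commutation rule with $G$. By Schur's lemma,
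$$\hat\tau(v_T\otimes m)=v_{\tau T}\otimes\tau'm$$
for maps $\tau':M_\lambda\to M_{\tau\lambda}$ with $\tau'^p=1$. The operator $\hat\tau$ commutes with $\operatorname{Sym}V$ if and only if it commutes with $x_n$. This says that $\tau'\circ\alpha=(\tau\alpha)\circ\tau'$ for every arrow $\alpha$ of $Q$.

Choose $\lambda$ in each orbit and put $h=p/u(\lambda)$. Let $N_{[\lambda],t}$ be the $\omega^{ht}$-eigenspace of $\tau'^h$ on $M_\lambda$, for $0\le t<u(\lambda)$. Embed it in $M_{\tau^k\lambda}$ by $\omega^{-kt}\tau'^k$, which depends only on $k$ modulo $h$. Then each $M_{\tau^k\lambda}$ is identified with $\bigoplus_tN_{[\lambda],t}$, and $\tau'$ acts by $\omega^t$ on the $t$-th summand.

Ignoring arrows, this identifies $\Bbbk H$-modules with families of vector spaces $N_{[\lambda],t}$. These are therefore the multiplicity spaces of the simple $H$-modules. We recover the Clifford theory of [St]: the modules $([\lambda],t)$ are the constituents of $\operatorname{Res}_HV_\lambda$, they form one $G$-orbit, and each has dimension $\dim V_\lambda/u(\lambda)$.

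The condition on arrows now says that the blocks $\alpha_{t't}$ of each orbit representative are arbitrary, and that the other arrows are given by (2). Hence $\Lambda(H,V)$ is $\Bbbk Q_p$ modulo all entries of all $F(R)$. This is an explicit instance of the skew group construction of Reiten and Riedtmann [RR].

It remains to extract a basis of the relations. Fix $([\lambda],t)$ and $([\mu],t')$. Let $W$ be the span of the paths of length two in $Q$ from $[\lambda]$ to $[\mu]$. By (2), the map $w\mapsto F(w)_{t't}$ factors through
$$\overline W=W/(\tau-\omega^{t'-t})W .$$

We claim that it identifies $\overline W$ with the span of the paths of length two between our two vertices of $Q_p$. Fix orbit representatives $\alpha$ from $[\lambda]$ to $[\pi]$ and $\beta$ from $[\pi]$ to $[\mu]$. The paths formed from their translates make up $u(\pi)$ free orbits. These are represented by $(\tau^k\beta)\alpha$, with $k\in\mathbb Z/p$ in one residue class modulo $p/u(\pi)$. Their images are
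$$\sum_{j=0}^{u(\pi)-1}\omega^{k(t'-j)}\,\beta_{t'j}\alpha_{jt}.$$
Up to scaling rows, the coefficient matrix is an invertible Vandermonde matrix. This proves the claim.

By (a), the basic relations form a basis of the relation subspace of $W$, and $\tau$ permutes them up to sign. A nontrivial power of $\tau$ fixing a triple $(\kappa,\lambda,\mu)$ must interchange $a$ with $b$, and $a'$ with $b'$. So it is $\tau^{p/2}$, the relation is antipodal, and $\tau^{p/2}R_0=-R_0$.

The operation $W\mapsto\overline W$ is exact, because $p$ is invertible. Each non-antipodal orbit of relations therefore contributes one basis vector. An antipodal orbit contributes one if $(-1)^{t'-t}=-1$, and none otherwise. ∎

## 5. Proof of Theorem 2

By Theorem 1 the quiver does not depend on $\Bbbk$, so we work over $\mathbb C$. Keep the notation $G,H,\delta$. Put $\zeta=e^{2\pi i/r}$, and let $\operatorname{sgn}(g)$ be the sign of the permutation underlying $g$. We take $V=\mathbb C^n$ also when $r=1$. This adds one loop at each vertex and does not change $\operatorname{Aut}\Gamma$.

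The idea is to attach to an automorphism a subalgebra of the centre of $\mathbb CH$. For $n\ge3$ we show, after normalising the automorphism, that this subalgebra contains every $G$-class sum.

### 5.1. The subalgebra

The adjacency matrix $m$ of $\Gamma$ satisfies
$$m^k(\chi,\psi)=\frac1{|H|}\sum_{g\in H}(\operatorname{tr}g)^k\chi(g)\overline{\psi(g)}\qquad(k\ge0).$$
Let $\phi\in\operatorname{Aut}\Gamma$. By polynomial interpolation, for each $t\in\mathbb C$ the number
$$\sum_{\operatorname{tr}g=t}\chi(g)\overline{\psi(g)}\tag{9}$$
is unchanged when $(\chi,\psi)$ is replaced by $(\phi\chi,\phi\psi)$. Taking $t=n$ and $\chi=\psi$ shows that **$\phi$ preserves character degrees**.

Let $\mathcal Z\subset\mathbb CH$ be the algebra of $G$-invariant elements. Its basis consists of the sums of the $G$-conjugacy classes contained in $H$. We use the same symbol for a class and its sum. Put
$$\mathcal S=\{z\in\mathcal Z:(\phi\chi)(z)=\chi(z)\text{ for all }\chi\in\operatorname{Irr}H\}.$$
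Let $\pi_t$ be the projection of $\mathbb CH$ that keeps only the group elements of trace $t$.

**Lemma 4.**

1. $\mathcal S$ is a subalgebra containing 1.
2. $\pi_t\mathcal S\subset\mathcal S$ for every $t$.
3. If $\psi\in\operatorname{Irr}H$ is $G$-invariant and fixed by $\phi$, then $\sum_g\overline{\psi(g)}\,g\in\mathcal S$.

*Proof.* The maps $\chi/\chi(1)$ are algebra homomorphisms on $\mathcal Z$, and $\phi$ preserves degrees. This gives 1.

For $z=\sum z_gg$, put $z'=\sum z_g\operatorname{tr}(g)\,g$. Then $\chi(z')=\sum_\psi m(\chi,\psi)\psi(z)$, so $z\mapsto z'$ preserves $\mathcal S$. Each $\pi_t$ is a polynomial in this operator, which gives 2.

Part 3 follows from the orthogonality of characters. ∎

We also need an arithmetic fact.

**Lemma 5.** Let $g$ be an $N\times N$ monomial matrix of finite order whose underlying permutation is even. If $\operatorname{tr}g=N-1+\det g$, then $g$ is diagonal with at most one diagonal entry different from 1.

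*Proof.* Let $y_1,\dots,y_k$ be the eigenvalues different from 1. They are roots of unity satisfying
$$\sum(1-y_j)=1-\prod y_j.$$
Average this equation over the Galois group of a cyclotomic field containing them. A root of unity of order $q>1$ has average $\mu(q)/\varphi(q)$, in terms of the Möbius and Euler functions. This is at most $1/2$, with equality only for $q=6$. The right side has average at most 2. So $k\le4$.

* If $k=4$, all $y_j$ have order 6 and $\prod y_j=-1$. But then $(\prod y_j)^3=(-1)^4=1$, a contradiction.
* If $k=3$, the elementary symmetric functions satisfy $e_1=2+e_3$ and $e_2=e_3\overline{e_1}=2e_3+1$. Then $\prod(1-y_j)=1-e_1+e_2-e_3=0$, a contradiction.
* If $k=2$, the equation reads $(1-y_1)(1-y_2)=0$, a contradiction.

So the fixed space of $g$ has dimension at least $N-1$. Hence the underlying permutation has at least $N-1$ cycles. Being even, it is trivial. ∎

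### 5.2. Normalising the automorphism

Assume $n\ge3$ until §5.5. A subscript on a partition denotes its colour.

If $\lambda$ has $k\ge2$ nonempty components, then $\dim V_\lambda>k\ge u(\lambda)$. So the linear characters of $H$ are exactly the members of the pairs
$$O_j=\{\delta^j,\delta^j\operatorname{sgn}\}=\{[(n)_j],[(1^n)_j]\},\qquad j\in\mathbb Z/d.$$

The operations described after Theorem 2 are automorphisms. For $r\ge2$ this follows from (4), where we let $\mathbb Z_2\wr\mathbb Z_d$ leave the index $t$ unchanged. For $r=1$, transposition is tensoring with $\operatorname{sgn}$. The group $\mathbb Z_2\wr\mathbb Z_d$ acts faithfully on the linear characters. It induces exactly the permutations that preserve the pairs $O_j$ and their cyclic order.

**Step 1. After composing $\phi$ with an element of $\mathbb Z_2\wr\mathbb Z_d$, we may assume that it fixes all linear characters.**

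We know that $\phi$ permutes the linear characters, so the case $d=1$ is clear. Let $d\ge2$. It suffices to show that, for distinct linear characters $\chi\in O_j$ and $\psi$, there is a walk of length at most $n$ from $\chi$ to $\psi$ if and only if $\psi\in O_{j+1}$.

If $\psi\in O_{j+1}$, move the $n$ boxes one at a time. Conversely, lift such a walk to $Q$, starting at a row or column of colour $j$. If it ends in another colour, it needs $n$ removals from colour $j$. These use all its steps, so it ends in colour $j+1$. If it ends in colour $j$, it has turned a row into a column or conversely. This needs $n-1$ removals from colour $j$ and $n-1$ additions to it. These are different steps since $r\ge2$, and $2(n-1)>n$. This proves Step 1.

From now until §5.4, assume that $\phi$ fixes all linear characters and that $(r,p,n)\ne(3,3,3),(2,2,4)$. Put
$$\psi_k(g)=\sum_{i:\,g_{ii}\ne0}g_{ii}^{\,k}.$$
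For $1\le k<r$, this is the irreducible character $[(n-1)_0(1)_k]$, of degree $n$. Also $\psi_r=1+\theta$, where $\theta=[(n-1,1)_0]$ has degree $n-1$.

**Step 2. For every linear character $L$ and every $k$, $\phi$ fixes the constituents of $L\psi_k$.**

Conjugating $\phi$ by the automorphism $\chi\mapsto L\chi$ reduces us to $L=1$. The constituents of $\psi_1$ are the out-neighbours of the trivial character and have distinct degrees, so they are fixed.

Suppose $1\le k<r$ and $\psi_k$ is fixed. Its out-neighbours are the constituents of $\psi_{k+1}$ together with the following vertices.

* If $k\ge2$, those over $(n-2)_0(1)_1(1)_k$. They have degree $n(n-1)/u$. A nontrivial stabiliser forces $n=3$ and $\{0,1,k\}$ to be a subgroup of order 3, which is the excluded case $(3,3,3)$.
* If $k=1$, those over $(n-2)_0(2)_1$ and $(n-2)_0(1^2)_1$. They have degree $\binom n2/u$. A nontrivial stabiliser must interchange the colours 0 and 1, which is the excluded case $(2,2,4)$.

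So these additional vertices have degree greater than $n$, unless $n=3$ and $k=1$. In that case they are the unique in-neighbours of the linear characters $[(3)_1]$ and $[(1^3)_1]$, and so are fixed.

Now $\psi_{k+1}$ has exactly one nonlinear constituent, of degree at most $n$. Every other out-neighbour of $\psi_k$ is fixed or has larger degree. So this constituent is fixed too, and Step 2 follows by induction.

### 5.3. The subalgebra is all of $\mathcal Z$

The $G$-class of a monomial matrix is determined by the lengths and *labels* of its cycles. The label of a cycle is the product of the nonzero entries along it. Let $\mathsf C_k$ be the $G$-class of the permutation matrix of a $k$-cycle. For an $r$-th root of unity $\xi\ne1$, let $\mathsf D_\xi$ be the class of $\operatorname{diag}(\xi,\bar\xi,1,\dots,1)$.

**Step 3. $\mathcal S$ contains $\mathsf C_2$, every $\mathsf D_\xi$, and the class of $\operatorname{diag}(c,1,\dots,1)$ whenever $c^d=1$.**

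The number of diagonal entries of $g$ equal to $\xi$ is
$$N_\xi(g)=\frac1r\sum_{k=1}^r\xi^k\,\overline{\psi_k(g)}.$$
The indicator function of prescribed values of $\delta$ and $\operatorname{sgn}$ is a linear combination of linear characters. By Lemma 4 and Steps 1 and 2, $\mathcal S$ therefore contains
$$\sum g\qquad\text{and}\qquad\sum N_\xi(g)\,g,$$
where the sums run over the $g\in H$ with any prescribed value of $(\operatorname{tr},\delta,\operatorname{sgn})$.

* Take the first sum for $(n-2,1,-1)$. A matrix occurring in it has at least two zero diagonal entries. By its trace it has exactly two, and all other diagonal entries are 1. So the sum is $\mathsf C_2$.
* Take the first sum for $(n-1+c,c,1)$. By Lemma 5 it is the class of $\operatorname{diag}(c,1,\dots,1)$.
* Take the second sum for $(n-2+\xi+\bar\xi,1,1)$. A matrix occurring in it has a diagonal entry $\xi$. Delete that row and column and apply Lemma 5. The sum is a positive multiple of $\mathsf D_\xi$.

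**Step 4. $\mathcal S$ contains every class of diagonal matrices in $H$.**

Induct on the number $k$ of diagonal entries different from 1. Step 3 covers $k\le1$. Let $\mathsf K'$ have $k\ge2$ such entries, two of which are $\xi,\eta$. Replace this pair by $1,\xi\eta$ to obtain a class $\mathsf K\subset H$. By induction $\mathsf K\in\mathcal S$. Also
$$t:=\operatorname{tr}\mathsf K'=\operatorname{tr}\mathsf K-(1-\xi)(1-\eta).$$

Consider $\pi_t(\mathsf K\mathsf D_\xi)\in\mathcal S$. The class $\mathsf K'$ occurs in it with positive coefficient. Each term arises by modifying two diagonal entries of a matrix in $\mathsf K$. If neither entry was 1, the result has fewer than $k$ entries different from 1, and its class lies in $\mathcal S$.

Otherwise a pair $1,\xi'\eta'$ has been replaced by $\xi',\eta'$, with $\xi'\in\{\xi,\bar\xi\}$. The trace condition gives
$$(1-\xi')(1-\eta')=(1-\xi)(1-\eta)\neq0.$$
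If $\xi'=\xi$, then $\eta'=\eta$. If $\xi'=\bar\xi\neq\xi$, then $\eta'\ne\eta$ and $|1-\eta'|=|1-\eta|$, so $\eta'=\bar\eta$. Since
$$(1-\bar\xi)(1-\bar\eta)=\bar\xi\bar\eta\,(1-\xi)(1-\eta),$$
we get $\xi\eta=1$, and hence $(\xi',\eta')=(\eta,\xi)$. In both cases the term belongs to $\mathsf K'$. Thus $\mathsf K'\in\mathcal S$.

**Step 5. $\mathcal S=\mathcal Z$.**

We use a filtration of the class algebra in the spirit of Farahat and Higman [FH]. The *support* of a monomial matrix is the set of points moved by its underlying permutation. Induct on its size $s$. Step 4 is the case $s=0$. Let $s\ge2$, and assume that all classes in $H$ of smaller support lie in $\mathcal S$.

First, $\mathsf C_s\in\mathcal S$. For $s=2$ this is Step 3. For $s\ge3$, consider a term of $\mathsf C_{s-1}\mathsf C_2$.

* If the supports of the two factors are disjoint, the term has trace $n-s-1$.
* If they meet in one point, it lies in $\mathsf C_s$ and has trace $n-s$.
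* If they meet in two points, its support has size less than $s$.

So $\pi_{n-s}(\mathsf C_{s-1}\mathsf C_2)$ is a positive multiple of $\mathsf C_s$ plus classes of smaller support. Hence $\mathsf C_s\in\mathcal S$.

Now let $\mathsf K'\subset H$ be any class with support of size $s$. Choose one of its cycles of length $k\ge2$, and write its label as $\zeta^{kq+h}$ with $0\le h<k$. Replace this cycle by $k$ diagonal entries, of which $h$ equal $\zeta^{q+1}$ and $k-h$ equal $\zeta^q$. This gives a class $\mathsf K\subset H$ with support of size $s-k$. Both $\mathsf K$ and $\mathsf C_k$ lie in $\mathcal S$.

A term of $\mathsf K\mathsf C_k$ has support of size less than $s$ unless its two factors have disjoint supports. In that case $k$ nonzero diagonal entries $y_1,\dots,y_k$ are replaced by a $k$-cycle with label $\prod y_j$. Such a term has the same trace as $\mathsf K'$ exactly when
$$y_1+\dots+y_k=h\zeta^{q+1}+(k-h)\zeta^q.$$

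This equation determines the multiset of the $y_j$. For $r\le2$ that is clear. For $r\ge3$, the average of the $y_j$ lies on the edge $[\zeta^q,\zeta^{q+1}]$ of the regular $r$-gon. So each $y_j$ is an endpoint of that edge, and the multiplicities are determined.

Therefore $\pi_{\operatorname{tr}\mathsf K'}(\mathsf K\mathsf C_k)$ is a positive multiple of $\mathsf K'$ plus classes of smaller support. Hence $\mathsf K'\in\mathcal S$.

**Conclusion.** For each orbit $[\lambda]$, the sum of the central idempotents of the characters $([\lambda],t)$ is $G$-invariant, so it lies in $\mathcal S$. By the definition of $\mathcal S$, the automorphism $\phi$ preserves this set of characters. Thus $\phi\in\prod S_{u(\lambda)}$.

So $\prod S_{u(\lambda)}$ is the kernel of the action of $\operatorname{Aut}\Gamma$ on the linear characters. By Step 1, $\mathbb Z_2\wr\mathbb Z_d$ is a complement. This proves (a) outside the two exceptional cases.

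### 5.4. The two exceptions

Step 1 still applies, with $d=1$. So it suffices to find the automorphisms fixing both linear characters. All adjacencies below are read from (4).

For $G(3,3,3)$ there are two characters of degree 1, four of degree 2, and four of degree 3. Those of degree 3 are the unique in-neighbours and out-neighbours of the linear characters, so they are fixed. Each character of degree 2 has one arrow to each of $[(2)_0(1)_1]$ and $[(1^2)_0(1)_1]$, one arrow from each of $[(2)_0(1)_2]$ and $[(1^2)_0(1)_2]$, and no others. So these four can be permuted arbitrarily. Transposition fixes all four, and the group is $S_4\times\mathbb Z_2$.

For $G(2,2,4)$ the adjacency matrix is symmetric. The degrees are $1,1,2,4,4,6,8$, together with six of degree 3. The characters of degree 4 are the unique neighbours of the linear characters. So all characters of degree other than 3 are fixed.

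The vertex $[(3,1)_0]$ and the two vertices over $(2)_0(2)_1$ are each joined once to $[(3)_0(1)_1]$, once to $[(2,1)_0(1)_1]$, and to nothing else. The other three vertices of degree 3 are their transposes, and are not adjacent to $[(3)_0(1)_1]$. So each triple is preserved and can be permuted arbitrarily. Transposition interchanges the triples, and the group is $S_3\wr\mathbb Z_2$.

### 5.5. Rank two

Let $n=2$. Call $\chi,\psi\in\operatorname{Irr}H$ *twins* if they agree on all elements of nonzero trace. Twins have equal rows and equal columns in the adjacency matrix. So the product $\mathcal N$ of the symmetric groups on the twin classes is a subgroup of $\operatorname{Aut}\Gamma$.

Let $\phi$ be any automorphism. After tensoring with a linear character, we may assume that it fixes the trivial character. An element of nonzero trace is diagonal, and a nonzero sum of two complex numbers of modulus one determines the summands. So the elements of a given nonzero trace form a single conjugacy class of $H$. Now (9), with $\psi=1$, shows that $\phi\chi$ and $\chi$ are twins. Hence
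$$\operatorname{Aut}\Gamma=\mathcal N\cdot\operatorname{Hom}(H,\mathbb C^*).$$

Let $D$ be the diagonal subgroup of $H$, of index 2, and let $s$ be the coordinate swap. Define $\epsilon(\operatorname{diag}(y_1,y_2))=y_1/y_2$. We have
$$D=\langle\operatorname{diag}(\zeta^p,1)\rangle\times\langle\operatorname{diag}(\zeta,\zeta^{-1})\rangle,$$
so $\epsilon$ has order $r/\gcd(p,2)$. Twins have equal degrees and satisfy $(1+\epsilon)\chi|_D=(1+\epsilon)\psi|_D$.

If distinct irreducible characters have the same restriction to $D$, they are linear and differ by $\operatorname{sgn}$. Such pairs are always twins.

If twins have different restrictions, those restrictions have no common constituent. So $\psi|_D=\epsilon\chi|_D$, and $\epsilon\neq1$. The swap interchanges the two constituents of each restriction, or fixes its only constituent. For a constituent $\alpha$ of $\chi|_D$ this gives $(\epsilon\alpha)^s=\epsilon\alpha^s$. Since $\epsilon^s=\epsilon^{-1}$, the character $\epsilon$ has order 2. Thus $(r,p)$ is $(2,1)$, $(4,2)$ or $(4,4)$.

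Outside these three cases, the nontrivial twin classes are exactly the pairs $\{L,L\operatorname{sgn}\}$ of linear characters. The group $\mathcal L=\operatorname{Hom}(H,\mathbb C^*)/\langle\operatorname{sgn}\rangle$ acts on the twin classes and permutes these pairs regularly. Numbering the two members of each pair lifts this action to $\Gamma$. So $\operatorname{Aut}\Gamma\cong\mathbb Z_2\wr\mathcal L$.

The group $\mathcal L$ is dual to $D/[D,s]$, and $[D,s]=\{\operatorname{diag}(y,y^{-1}):y\in\epsilon(D)\}$. Hence $\mathcal L\cong\mathbb Z_d\times\mathbb Z_{\gcd(p,2)}$.

For $G(2,1,2)$ and $G(4,4,2)$, formula (4) gives the doubled star with four leaves, whose group is $S_4$. For $G(4,2,2)$ it gives
$$X_0\to v_0\to X_1\to v_1\to X_0.$$
Here $v_0,v_1$ have degree 2, each $X_i$ is a set of four linear characters, and each displayed arrow stands for one arrow per member of $X_i$. The group is $S_4\wr\mathbb Z_2$. ∎
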